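\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$}
\newenvironment{proof}{\noindent{\bf Proof.}}{\Punkt\medskip\par}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\bO}{{\mathbb O}}
\newcommand{\sub}{\subseteq}
\newcommand{\bx}{{\rm box}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
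\DeclareMathOperator{\pr}{pr}
\begin{document}

\begin{center}
{\Large\bf Lie groups over local fields\\[2mm] without support conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Gl\"ockner made the diffeomorphism group of a paracompact, finite-dimensional
manifold $M$ over a local field into a Lie group modeled on the compactly
supported vector fields. For $\sigma$-compact $M$, we remove the support
condition: $\Diff(M)$ is a Lie group in the compact-open $C^\infty$-topology,
its Lie algebra consists of all smooth vector fields, and the smooth maps into
it are exactly the smooth families of diffeomorphisms. No other paracompact
ultrametric Banach manifold of positive dimension admits such a structure on
its diffeomorphism group. The support condition is also removed for mapping
groups. Over $\Q_p$, we settle the two problems that accompany Gl\"ockner's
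theorem: continuous actions of $p$-adic Lie groups by diffeomorphisms are
smooth, and a compact group of diffeomorphisms with two topological generators
need not be a Lie group.
\end{abstract}

\noindent{\small{\bf Classification:} 22E65, 58D05 (main); 22E20, 22E67, 26E30, 46S10}

\begin{center}
{\large\bf Introduction}
\end{center}
Let $\K$ be a local field and $M$ a paracompact smooth $\K$-manifold of finite,
positive dimension. By a theorem of Gl\"ockner \cite[Thm.\,13.12]{Glo}, the
group $\Diff(M)$ of smooth diffeomorphisms is a Lie group modeled on the space
$C^\infty_c(M,TM)$ of compactly supported vector fields. We denote this Lie
group by $\Diff(M)_\bx$. If $M$ is compact, smooth actions of a Lie group $H$
on $M$ correspond to smooth homomorphisms $H\to\Diff(M)_\bx$
\cite[Rem.\,13.14]{Glo}. For non-compact $M$ the correspondence breaks down:
even the translations of $M=\K$ give a discontinuous homomorphism. The mapping
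groups of \cite{Glo} are likewise groups of compactly supported maps.

Over the reals, this restriction cannot be avoided. For a non-compact,
$\sigma$-compact real manifold there is no Lie group structure on the
diffeomorphism group for which the correspondence holds (see the introduction
of \cite{Nee}), and Lie group structures on full mapping groups require
special hypotheses \cite{NaW}. We show that over local fields the restriction
can be dropped.

Call a manifold structure on a set $S$ of smooth maps $M\to Y$ \emph{canonical}
if, for every manifold $N$, a map $f\colon N\to S$ is smooth precisely when
$(t,x)\mapsto f(t)(x)$ is smooth on $N\times M$. There is at most one such
structure. (The name is borrowed from~\cite{AGS}.)

\begin{center}
{\bf I. Mapping groups}
\end{center}
{\bf Theorem A.}
{\em Let $G$ be a second countable $\K$-Lie group modeled on a non-zero locally
convex space, and $r\in\N_0\cup\{\infty\}$. For every paracompact $M$ of
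finite, positive dimension, the group $C^r(M,G)$ of all $C^r$-maps is a Lie
group in the compact-open $C^r$-topology, with Lie algebra $C^r(M,L(G))$.
For $r=\infty$, the structure is canonical.}\\[3mm]
(See Section~\ref{secmap}.) For these $G$, the theorem extends the case of
compact $M$ in \cite[Prop.\,5.1]{Glo}. It rests on the fact that a regular,
second countable manifold modeled on an infinite-dimensional locally convex
space over $\K$ is diffeomorphic to the whole modeling space. Infinite
products of such manifolds are therefore manifolds.

\begin{center}
{\bf II. Diffeomorphism groups}
\end{center}
The following is our main result (Sections~\ref{secdiff} and \ref{secsharp}).\\[3mm]
{\bf Theorem B.}
{\em Let $M$ be a $\sigma$-compact manifold of finite, positive dimension over
a local field of any characteristic. Then $\Diff(M)$ has a canonical Lie group
structure. Its topology is the compact-open $C^\infty$-topology, its Lie
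algebra is the Fr\'echet space $C^\infty(M,TM)$ of all smooth vector fields,
and it is globally diffeomorphic to this space.

Conversely, let $M$ be a paracompact manifold modeled on a non-zero ultrametric
Banach space over a complete ultrametric field. If $\Diff(M)$ has a canonical
Lie group structure, then the field is local and $M$ is finite-dimensional and
$\sigma$-compact.}\\[3mm]
For compact $M$ we recover $\Diff(M)_\bx$. For every $\sigma$-compact $M$,
smooth actions of arbitrary Lie groups now correspond to smooth homomorphisms
into $\Diff(M)$.

If $M$ is not compact, each identity neighbourhood contains all diffeomorphisms
that fix some compact set pointwise, so $\gamma\mapsto\gamma-\id$ does not have
open image. We build a chart by Cantor's back-and-forth method instead,
reading off $\gamma$ and $\gamma^{-1}$ alternately on one ball at a time. The
model is the familiar identification of the permutation group of $\N$ with the
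space $\N^\N$. The coding is smooth because the image of a ball depends locally
constantly on~$\gamma$.

Besides \cite{Glo}, the closest earlier work is Ludkovsky's. In
\cite[\S2, Thms.\,5 and 7]{Lu2}, diffeomorphism groups with the bounded-open
topology are treated as topological groups and as ``generalized'' Lie groups.
The coordinate maps used there record the restriction of a diffeomorphism to a
bounded part of $M$. They are not injective in general, and so are not charts
in the present sense. Embeddings of non-archimedean Banach manifolds in Banach
spaces, which are related to Section~\ref{secflat}, are studied in~\cite{Lu0}.

\begin{center}
{\bf III. The {\boldmath $p$}-adic case}
\end{center}
Problem~13.16 of \cite{Glo} asks for a $p$-adic analogue of the theorem of
Bochner and Montgomery \cite{BaM} on the smoothness of group actions.
Problem~13.15 asks whether compact subgroups of $\Diff(M)_\bx$ are $p$-adic Lie
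groups, at least when they are topologically finitely generated. We answer
both (Sections~\ref{secauto} and \ref{seccpt}).\\[3mm]
{\bf Theorem C.}
{\em Let $M$ be a $\Q_p$-manifold of finite, positive dimension. Every
continuous action of a finite-dimensional $p$-adic Lie group on $M$ by smooth
diffeomorphisms is smooth. If $M$ is paracompact, then $\Diff(M)_\bx$ has a
compact subgroup which is topologically generated by two elements and is not a
$p$-adic Lie group.}\\[3mm]
It follows that the abstract group $\Diff(M)$ determines the smooth manifold
$M$, and hence both Lie group structures (Corollary~\ref{rigid}). The expansion
of iterates in a Mahler series, which we use for the first assertion, comes
from the analytic theory of Bell and Poonen (see \cite{Poo}, and \cite{Abb} for
groups of Tate-analytic diffeomorphisms). For smooth maps the difference
operator loses a derivative, and this loss has to be controlled. Compact
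subgroups with infinite-dimensional tangent space are already reported in
\cite{Lu1}; the point of our example is that it is finitely generated.

\section{Calculus over local fields}\label{seccalc}
\begin{numba}{\bf Conventions.}
We use the calculus of \cite{BGN} and \cite{Glo}. Thus a continuous map $f$ on
an open subset $U$ of a topological vector space is $C^1$ if
$t^{-1}(f(x+ty)-f(x))$ has a continuous extension $f^{[1]}$ to
$U^{[1]}=\{(x,y,t)\colon x,x+ty\in U\}$. It is $C^{k+1}$ if $f^{[1]}$ is $C^k$,
and then $f^{[k+1]}=(f^{[1]})^{[k]}$. Spaces are Hausdorff. Manifolds are
smooth and non-empty, and may be modeled on any topological vector space. The
sign $\cong$ means ``diffeomorphic''. Countable sets are regarded as discrete
manifolds. The space $C^r(M,F)$ carries the compact-open $C^r$-topology, that
of uniform convergence of the maps $f^{[j]}$, $j\leq r$, on compact sets, in
charts.

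Outside Section~\ref{secsharp}, $\K$ is a totally disconnected local field with
valuation ring $\bO$, uniformizing element $\pi$ and residue field of order
$q$. Given $d\geq 1$, put
\[
B:=\bO^d,\qquad E:=C^\infty(B,\K^d).
\]
A \emph{metric ball} is a set $a+\pi^nB\sub\K^d$. A \emph{ball} in a
$d$-dimensional manifold is an open subset diffeomorphic to $B$. A topological
vector space is \emph{locally convex} if its open $\bO$-submodules form a basis
of $0$-neighbourhoods.
\end{numba}

\begin{numba}\label{facts}
We take the following results from \cite{Glo}. Here $M$ is a finite-dimensional
manifold, $F$ and $F'$ are topological vector spaces, and
$r\in\N_0\cup\{\infty\}$.
\begin{itemize}
\item[(a)] A paracompact manifold of dimension $d\geq1$ is a disjoint union of
balls. A $\sigma$-compact one is diffeomorphic to an open subset of $\K^d$.
Each open subset of $\K^d$ is a countable disjoint union of metric balls
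(Lemmas 8.3 and 8.4).
\item[(b)] Pullbacks along smooth maps are continuous linear maps between the
spaces $C^r(\,\cdot\,,F)$. So is multiplication by a smooth scalar function on
an open subset of $\K^d$. The topology of $C^r(M,F)$ is initial for the
restrictions to the sets of any open cover (Lemmas 4.5, 4.11 and 4.12). In
particular, $C^r(\coprod_i M_i,F)=\prod_iC^r(M_i,F)$. If $F$ is locally convex,
or complete, then so is $C^r(M,F)$ (Prop.\,4.19).
\item[(c)] If $M$ is compact and $U\sub F$ is open, then $C^r(M,U)$ is open in
$C^r(M,F)$. For smooth $g\colon U\to F'$, the map $f\mapsto g\circ f$ is smooth
on it (Prop.\,4.20 and Cor.\,4.21).
\item[(d)] For any manifold $N$, a map $f\colon N\to C^\infty(M,F)$ is smooth
if and only if $f^\wedge(t,x):=f(t)(x)$ is smooth on $N\times M$ (Prop.\,12.2).
\item[(e)] $\Diff(B)$ is open in $E$, and is a Lie group as an open submanifold
(Prop.\,13.2).
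\item[(f)] For paracompact $M$ and any partition $M=\coprod_iB_i$ into balls,
the weak direct product $\prod^*_i\Diff(B_i)$ is an open Lie subgroup of
$\Diff(M)_\bx$. It has a chart around the identity which is a product of charts
of the factors, with values in a direct sum carrying the box topology
(Prop.\,7.1 and Thm.\,13.12).
\end{itemize}
If $F$ and $M$ are second countable, so is $C^r(M,F)$. Indeed, it embeds in a
countable product of spaces $C(X,F)$ with $X$ locally compact and second
countable, and these are second countable \cite[Thm.\,3.4.16]{Eng}.

We also use Riesz's theorem: if a non-zero topological vector space over a
complete valued field has a precompact $0$-neighbourhood, then it is
finite-dimensional and the field is locally compact
\cite[I, \S2, no.\,4, Thm.\,3]{BTV}.
\end{numba}

\begin{numba}\label{prod}{\bf Products.}
Suppose that each manifold $X_i$, $i\in I$, is diffeomorphic to a topological
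vector space $F_i$. We give $\prod_iX_i$ the manifold structure of
$\prod_iF_i$. A map into it is smooth if and only if all its components are
\cite[La.\,1.16]{Glo}. Its topology is the product topology, and its tangent
spaces are the products of those of the factors. If the $X_i$ are Lie groups,
then so is their product.
\end{numba}

\begin{numba}\label{fields}
If a Lie group $G$ acts smoothly on a manifold $M$ and $v\in L(G)=T_1G$, we let
$X_v(x)\in T_xM$ be the image of $v$ under the tangent map of $g\mapsto g.x$.
This is smooth in $(v,x)$ and linear in $v$, and $X_{\Ad(g)v}=g_*X_v$.
For a canonical structure, the evaluation map is smooth (take $f=\id$ in the
definition). So the notation applies to a canonical Lie group structure on
$\Diff(M)$.
\end{numba}

\section{Second countable manifolds of infinite dimension}\label{secflat}
\begin{prop}\label{flat}
Let $F$ be an infinite-dimensional, second countable, locally convex space over
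$\K$. Every regular, second countable manifold $X$ modeled on $F$ is
diffeomorphic to $F$. In particular, this holds for every non-empty open subset
of $F$.
\end{prop}
\begin{proof}
Let $V\sub F$ be an open submodule. It is not precompact, so it has an open
submodule $V'$ of infinite index. The index is countable, whence
$V\cong\N\times V'$. Therefore $S\times V\cong V$ for each non-empty countable
set $S$. Taking $S=F/V$ gives $F\cong V$. Thus every non-empty countable
disjoint union of cosets of open submodules is diffeomorphic to $F$.

Let $V_1\supseteq V_2\supseteq\cdots$ be a basis of $0$-neighbourhoods
consisting of open submodules, and let $W\sub F$ be open and non-empty. For
$x\in W$, let $n(x)$ be minimal with $x+V_{n(x)}\sub W$. If $y\in x+V_{n(x)}$,
then $n(y)=n(x)$. So these cosets partition $W$. There are countably many of
them, and thus $W\cong F$.

By regularity, each point of $X$ has a closed neighbourhood inside a chart
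domain. A small coset within it is open and closed in $X$. Cover $X$ by a
sequence $C_1,C_2,\ldots$ of such sets. The non-empty sets among the
$C_n\setminus\bigcup_{j<n}C_j$ form an open partition of $X$, and each is
diffeomorphic to an open subset of $F$, hence to $F$. So $X\cong F$.
\end{proof}
By {\bf\ref{prod}}, an arbitrary direct product of second countable Lie groups
modeled on infinite-dimensional locally convex spaces is therefore a Lie group
in the product topology.

\section{Mapping groups}\label{secmap}
For a compact manifold $A$, we give $C^r(A,G)$ the Lie group structure of
\cite[Prop.\,5.1]{Glo}. The precise form of Theorem~A is as follows.
\begin{thm}\label{mapgp}
Let $M$ be a paracompact manifold of dimension $d\geq1$, let $G$ be a second
countable Lie group modeled on a locally convex space $L\neq\{0\}$, and let
$r\in\N_0\cup\{\infty\}$. Then $C^r(M,G)$ has a Lie group structure with these
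properties:
\begin{itemize}
\item[\rm(a)] A map into $C^r(M,G)$ is continuous, or smooth, if and only if
its composition with the restriction to $C^r(A,G)$ is so for each non-empty
compact open $A\sub M$.
\item[\rm(b)] $C^r(M,G)\cong C^r(M,L)$, and the Lie algebra is $C^r(M,L(G))$
with the pointwise bracket.
\item[\rm(c)] For $r=\infty$, the structure is canonical.
\end{itemize}
\end{thm}
\begin{proof}
Topological groups are regular. By Proposition~\ref{flat}, or by
{\bf\ref{facts}}\,(a) if $\dim L<\infty$, we may identify the manifold $G$ with
an open subset of $L$, with identity element $0$. For compact $A$, the set
$C^r(A,G)$ is then open in $C^r(A,L)$, and its group operations are smooth, by
{\bf\ref{facts}}\,(c). This is the structure of \cite[Prop.\,5.1]{Glo}, by the
uniqueness assertion there. Its Lie algebra is $C^r(A,L(G))$.

Write $M=\coprod_{i\in I}B_i$ with balls $B_i$. The space $C^r(B_i,L)$ is
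locally convex and second countable. It is infinite-dimensional, since it
contains the locally constant maps. Hence $C^r(B_i,G)\cong C^r(B_i,L)$ by
Proposition~\ref{flat}. By {\bf\ref{prod}},
\[
C^r(M,G)=\prod_{i\in I}C^r(B_i,G)\;\cong\;\prod_{i\in I}C^r(B_i,L)=C^r(M,L)
\]
is a Lie group whose Lie algebra is the product of those of the factors. This
gives (b). Each compact open $A$ lies in a finite union of the $B_i$, so
restriction to $A$ is smooth by {\bf\ref{facts}}\,(b). Together with
{\bf\ref{prod}}, this gives (a). Part (c) follows from (a) and
{\bf\ref{facts}}\,(d).
\end{proof}

\section{Spaces of open embeddings}\label{secemb}
For balls $C,D\sub\K^d$, let $\Diff(C,D)$ be the set of diffeomorphisms
$C\to D$. For open $Y\sub\K^d$, let $\Emb(B,Y)$ be the set of diffeomorphisms
from $B$ onto open subsets of $Y$.
\begin{la}\label{emb}
The set $\Diff(C,D)$ is open in $C^\infty(C,\K^d)$, and inversion
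$\Diff(C,D)\to\Diff(D,C)$ is smooth. If $Y\neq\emptyset$, then $\Emb(B,Y)$ is
open in $E$ and diffeomorphic to $E$, and $e\mapsto e(B)$ is locally constant
on it.
\end{la}
\begin{proof}
Choose diffeomorphisms $\phi\colon B\to C$ and $\psi\colon B\to D$. By
{\bf\ref{facts}}\,(b) and (c), $f\mapsto\psi^{-1}\circ f\circ\phi$ is a
diffeomorphism between the open sets $C^\infty(C,D)$ and $C^\infty(B,B)$. It
takes $\Diff(C,D)$ onto $\Diff(B)$. Under this map and its analogue for
$\Diff(D,C)$, inversion becomes the inversion of $\Diff(B)$. So
{\bf\ref{facts}}\,(e) gives the first assertion. The set $\Emb(B,Y)$ is the
disjoint union of the open sets $\Diff(B,D)$, for all balls $D\sub Y$. It is
non-empty, and Proposition~\ref{flat} applies.
\end{proof}
The next lemma uses the subdivision argument of Serre \cite{Ser}.
\begin{la}\label{bigball}
Let $M\sub\K^d$ be open and non-compact, $A\sub M$ compact and open, and
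$Q\sub M$ compact. Then there is a ball $C\sub M\setminus A$ with
$Q\sub A\cup C$.
\end{la}
\begin{proof}
The set $M\setminus A$ is open and non-compact, so it is the disjoint union of
an infinite sequence of metric balls $D_1,D_2,\ldots$ For large $j$ and
$m:=1+j(q^d-1)$, the set $C:=D_1\cup\dots\cup D_m$ contains $Q\setminus A$.
A metric ball is a disjoint union of $q^d$ metric balls. After $j$ such
subdivisions, $B$ too is a disjoint union of $m$ metric balls. Hence
$C\cong B$.
\end{proof}

\section{Diffeomorphism groups of {\boldmath$\sigma$}-compact manifolds}\label{secdiff}
\begin{thm}[The canonical Lie group structure]\label{main}
Let $M$ be a $\sigma$-compact manifold of dimension $d\geq1$ over a local field.
Then $\Diff(M)$ has a manifold structure with these properties:
\begin{itemize}
\item[\rm(a)] It is canonical, and its topology is the compact-open
$C^\infty$-topology.
\item[\rm(b)] $\Diff(M)\cong C^\infty(M,TM)$.
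\item[\rm(c)] $\Diff(M)$ is a Lie group.
\item[\rm(d)] The map $J\colon L(\Diff(M))\to C^\infty(M,TM)$, $v\mapsto X_v$,
is an isomorphism of topological vector spaces, and $X_{[v,w]}=-[X_v,X_w]$.
\end{itemize}
\end{thm}
{\bf Proof.} We may assume that $M$ is open in $\K^d$. Put
$F:=C^\infty(M,\K^d)=C^\infty(M,TM)$. The topology meant in (a) is the one that
$F$ induces on its subset $\Diff(M)$.

\begin{numba}\label{cpt}{\em The compact case of {\rm(a)} and {\rm(b)}.}
Let $M$ be the disjoint union of balls $B_1,\ldots,B_m$. By Lemma~\ref{emb},
each $\gamma\in\Diff(M)$ has the open neighbourhood
$\prod_i\Diff(B_i,\gamma(B_i))$ in $F$, and this consists of diffeomorphisms.
So $\Diff(M)$ is an open submanifold of $F$. Now (a) follows from
{\bf\ref{facts}}\,(d), and (b) from Proposition~\ref{flat}.
\end{numba}
In {\bf\ref{code}}--{\bf\ref{concl}}, we assume that $M$ is not compact.

\begin{numba}\label{code}{\em The chart.}
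Let $M_1\sub M_2\sub\cdots$ be compact sets with union $M$. For each compact
open $A\sub M$, including $A=\emptyset$, and each $n\in\N$, we fix
\begin{itemize}
\item a map $\theta_{n,A}\in\Emb(B,M\setminus A)$ with
$M_n\sub A\cup\theta_{n,A}(B)$ (Lemma~\ref{bigball});
\item a diffeomorphism $\chi_A\colon\Emb(B,M\setminus A)\to E$
(Lemma~\ref{emb}).
\end{itemize}
Given $\gamma\in\Diff(M)$, start with $A_0=A_0'=\emptyset$ and define,
for $n=1,2,\ldots$:
\[
\begin{array}{l|l}
\multicolumn{1}{c|}{\mbox{$n$ odd}}&\multicolumn{1}{c}{\mbox{$n$ even}}\\ \hline
\theta_n:=\theta_{n,A_{n-1}}&\theta_n:=\theta_{n,A'_{n-1}}\\[1mm]
e_n:=\gamma\circ\theta_n&e_n:=\gamma^{-1}\circ\theta_n\\[1mm]
z_n:=\chi_{A'_{n-1}}(e_n)&z_n:=\chi_{A_{n-1}}(e_n)\\[1mm]
A_n:=A_{n-1}\cup\theta_n(B)\quad&A_n:=A_{n-1}\cup e_n(B)\\[1mm]
A'_n:=A'_{n-1}\cup e_n(B)&A'_n:=A'_{n-1}\cup\theta_n(B).
\end{array}
\]
By induction, $A_n$ and $A_n'$ are compact and open, and $\gamma(A_n)=A'_n$.
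This ensures that each $e_n$ lies in the domain of the map $\chi$ applied to
it. We obtain
\[
\Phi\colon\Diff(M)\to E^\N,\qquad\Phi(\gamma):=(z_n)_{n\in\N}.
\]
\end{numba}

\begin{numba}{\em $\Phi$ is bijective.}
Given any $z\in E^\N$, run the same recursion, but omit its second line and
solve the third for $e_n$. The increasing sequences $(A_n)$ and $(A_n')$ both
exhaust $M$, since $M_n\sub A_n$ for odd $n$ and $M_n\sub A'_n$ for even $n$.
Define $\Psi(z)\colon M\to M$ by
\begin{equation}\label{psi}
\Psi(z)|_{A_n\setminus A_{n-1}}:=
\begin{cases}
e_n\circ\theta_n^{-1}&\text{if $n$ is odd,}\\
\theta_n\circ e_n^{-1}&\text{if $n$ is even.}
\end{cases}
\end{equation}
This maps $A_n\setminus A_{n-1}$ diffeomorphically onto
$A'_n\setminus A'_{n-1}$, so $\Psi(z)\in\Diff(M)$. Equation (\ref{psi}) says
exactly that $\gamma=\Psi(z)$ satisfies the omitted line. By induction on $n$,
the two recursions thus produce the same data if $\gamma=\Psi(z)$, and also if
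$z=\Phi(\gamma)$. Hence $\Psi=\Phi^{-1}$.
\end{numba}

\begin{numba}\label{psism}{\em $\Psi\colon E^\N\to F$ is smooth.}
We claim that $A_n$, $A'_n$ and $\theta_n$ are locally constant functions of
$z$, and that $e_n\in E$ is a smooth function of $z$. Suppose that $A_{n-1}$
and $A'_{n-1}$ are constant near a given point. Then so is $\theta_n$, and
there $e_n=\chi^{-1}(z_n)$ for one fixed diffeomorphism $\chi$. By
Lemma~\ref{emb}, $e_n(B)$ is locally constant. The claim follows by induction.

Given $z^0\in E^\N$ and $x\in M$, choose $n$ with
$x\in D:=A_n(z^0)\setminus A_{n-1}(z^0)$. For $z$ near $z^0$, the restriction
$\Psi(z)|_D\in C^\infty(D,\K^d)$ is given by (\ref{psi}). It is smooth in $z$
by the claim, Lemma~\ref{emb} and {\bf\ref{facts}}\,(b), (c). By
{\bf\ref{facts}}\,(d), $\Psi^\wedge$ is smooth near $(z^0,x)$. As this point
was arbitrary, $\Psi$ is smooth, by {\bf\ref{facts}}\,(d) again.
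\end{numba}

\begin{numba}\label{ext}
{\em For $\gamma_0\in\Diff(M)$ and $n\in\N$, there are an open neighbourhood
$W$ of $\gamma_0$ in $F$ and a smooth map $h_n\colon W\to E$ such that, on
$W\cap\Diff(M)$, we have $z_n=h_n$ and the sets $A_n$, $A_n'$ are constant.}

We use induction on $n$. Begin with an open neighbourhood $W$ such that
$A_{n-1}$ and $A'_{n-1}$ are constant on $W\cap\Diff(M)$; for $n=1$, take
$W=F$. Then the maps $\theta:=\theta_n$ and $\chi$ used in step $n$ do not
depend on $\gamma\in W\cap\Diff(M)$.

If $n$ is odd, put $\tilde e(f):=f\circ\theta$ for $f\in W$. If $n$ is even,
consider the balls $C:=\theta(B)$ and $D:=\gamma_0^{-1}(C)$. By
Lemma~\ref{emb}, we can shrink $W$ so that $f|_D\in\Diff(D,C)$ for all
$f\in W$. Then put $\tilde e(f):=(f|_D)^{-1}\circ\theta$.

In both cases $\tilde e\colon W\to E$ is smooth and agrees with $e_n$ on
$W\cap\Diff(M)$. Shrink $W$ so that $\tilde e$ takes values in the open set
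$\Diff(B,\tilde e(\gamma_0)(B))$, which lies in the domain of $\chi$. Then
$e_n(B)$ is constant on $W\cap\Diff(M)$, and $h_n:=\chi\circ\tilde e$ is as
required.
\end{numba}

\begin{numba}\label{concl}{\em Proof of {\rm(a)} and {\rm(b)}.}
Give $\Diff(M)$ the manifold structure for which $\Phi$ is a diffeomorphism.
As $M$ is a disjoint union of a countably infinite family of balls, $E^\N$ and
$F$ are isomorphic topological vector spaces. This proves (b).

By {\bf\ref{psism}}, the inclusion $\Diff(M)\to F$ is smooth. By
{\bf\ref{ext}}, each component of $\Phi$ is continuous for the topology induced
by $F$. So the manifold topology is the induced one. If
$f\colon N\to\Diff(M)$ is smooth as a map into $F$, then the $n$th component of
$\Phi\circ f$ locally has the form $h_n\circ f$. Hence $f$ is smooth into
$\Diff(M)$, by {\bf\ref{prod}}. Thus $f$ is smooth into $\Diff(M)$ if and only
if it is smooth into $F$. Now {\bf\ref{facts}}\,(d) gives~(a).
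\end{numba}

\begin{numba}{\em Proof of {\rm(c)}.}
By (a), evaluation is smooth. So $(\gamma,\eta,x)\mapsto\gamma(\eta(x))$ is
smooth, and composition is smooth by (a) again. Given $\gamma_0\in\Diff(M)$ and
a ball $C\sub M$, put $D:=\gamma_0^{-1}(C)$. For $\gamma$ near $\gamma_0$, we
have $\gamma|_D\in\Diff(D,C)$ and $\gamma^{-1}|_C=(\gamma|_D)^{-1}$. By
Lemma~\ref{emb} and {\bf\ref{facts}}\,(d), the map
$(\gamma,y)\mapsto\gamma^{-1}(y)$ is smooth near $\{\gamma_0\}\times C$. So it
is smooth everywhere, and inversion is smooth by (a).
\end{numba}

\begin{numba}{\em Proof of {\rm(d)}.}
The map $J$ is the differential at $\id$ of the inclusion $\Diff(M)\to F$. It
is thus continuous and linear, and it is an isomorphism if $M$ is compact.
Otherwise, identify the tangent space with $E^\N$ by means of $\Phi$, and take
the maps $h_n$ of {\bf\ref{ext}} for $\gamma_0=\id$. Since
$h_n\circ\Psi=\pr_n$ near $\Phi(\id)$, the continuous linear map
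$(dh_n(\id,\cdot))_{n\in\N}\colon F\to E^\N$ is a left inverse of $J$. It
remains to show that $J$ is surjective.

Let $X\in F$, and write $M=\coprod_iB_i$ with balls $B_i$. By Lemma~\ref{emb},
there are $\varepsilon_i>0$ such that $(\id+tX)|_{B_i}\in\Diff(B_i)$ whenever
$|t|\leq\varepsilon_i$. For $t\in\K$ and $x\in B_i$, put
\[
c(t)(x):=\begin{cases}x+tX(x)&\text{if }|t|\leq\varepsilon_i,\\
x&\text{if }|t|>\varepsilon_i.\end{cases}
\]
Both conditions on $t$ are open, so $c^\wedge$ is smooth. By (a), $c$ is a
smooth curve in $\Diff(M)$. It satisfies $c(0)=\id$ and $J(c'(0))=X$.

Finally, the right invariant vector field with value $v$ at $\id$ is related to
$X_v$ by each of the maps $\gamma\mapsto\gamma(x)$. Brackets of related fields
are related, and the bracket of right invariant fields is the negative of the
Lie algebra bracket. So $X_{[v,w]}=-[X_v,X_w]$, and Theorem~\ref{main} is
proved.\Punkt
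\end{numba}

From now on, $\Diff(M)$ carries this structure whenever $M$ is as in
Theorem~\ref{main}.
\begin{cor}\label{actions}
For every $\K$-Lie group $H$, the smooth actions of $H$ on $M$ correspond
bijectively to the smooth homomorphisms $H\to\Diff(M)$. The identity map
$\Diff(M)_\bx\to\Diff(M)$ is smooth. It is an isomorphism of Lie groups if and
only if $M$ is compact.
\end{cor}
\begin{proof}
The first assertion is a case of Theorem~\ref{main}\,(a). The action of
$\prod_i^*\Diff(B_i)$ on $B_i$ factors through the smooth projection to
$\Diff(B_i)$, so the identity map is smooth on this open subgroup, and hence
everywhere. For compact $M$, the subgroup is an open submanifold for both
structures, by {\bf\ref{cpt}}. For non-compact $M$, it is not open in the
compact-open $C^\infty$-topology.
\end{proof}

\section{Necessity of the hypotheses}\label{secsharp}
In this section, $\K$ is any complete, non-discrete ultrametric field, and
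$\pi\in\K$ satisfies $0<|\pi|<1$. We let $M$ be a paracompact manifold modeled
on an ultrametric Banach space $Z\neq\{0\}$. If $Z$ is locally compact, then
$\K$ is a local field and $\dim Z<\infty$, by Riesz's theorem. The next two
propositions therefore complete the proof of Theorem~B. They place no
restriction on the space on which the group is modeled.

\begin{prop}\label{nonlc}
Suppose that $Z$ is not locally compact. Let $G$ be the group $\Diff(M)$ with
any Lie group structure for which the action on $M$ is smooth. Then $X_v=0$ for
all $v\in L(G)$. In particular, the structure is not canonical.
\end{prop}
\begin{proof}
Suppose that $X_v(x_0)\neq0$, and work in a chart around $x_0$. As $M$ is
regular, small norm balls around $x_0$ are open and closed in $M$. By
continuity, there are such a ball $D$ and a $0$-neighbourhood $W\sub L(G)$ with
\[
\|X_v(x)\|=\|X_v(x_0)\|\quad\text{and}\quad\|X_w(x)\|\leq1
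\qquad(x\in D,\ w\in W).
\]
Since $W$ is absorbing, $X_w$ is bounded on $D$ for every $w\in L(G)$.

The ball $D$ is not precompact. So it is the disjoint union of infinitely many
norm balls of one smaller radius. Pick distinct ones $D_1,D_2,\ldots$ among
them. Within $D_n$, choose disjoint sets $a_n+\pi^nR_n$ and $b_n+R_n$, where
$R_n$ is a small norm ball around $0$. Let $\phi$ interchange $a_n+\pi^ny$ and
$b_n+y$ for all $n$ and $y\in R_n$, and fix all other points. The $D_n$ belong
to an open partition of $M$, so $\phi$ is a smooth involution. But
\[
\|X_{\Ad(\phi)v}(b_n)\|=\|\pi^{-n}X_v(a_n)\|=|\pi|^{-n}\,\|X_v(x_0)\|
\]
is unbounded in $n$, a contradiction.

For a canonical structure, the translations of a small ball along a line,
extended by the identity, would form a smooth curve $c$ with $X_{c'(0)}\neq0$.
\end{proof}

\begin{prop}\label{nonsigma}
Suppose that $\K$ is a local field and $M$ is finite-dimensional, but not
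$\sigma$-compact. Then $\Diff(M)$ has no canonical Lie group structure.
\end{prop}
\begin{proof}
Write $M=\coprod_{i\in I}B_i$ with balls $B_i$; the set $I$ is uncountable.
Suppose that $G$ is the group $\Diff(M)$ with a canonical Lie group structure.
For any partition $M=\coprod_\lambda M_\lambda$ into $\sigma$-compact open
sets, $\prod_\lambda\Diff(M_\lambda)$ is a Lie group, by Theorem~\ref{main} and
{\bf\ref{prod}}. It acts smoothly on $M$, so its inclusion into $G$ is smooth.

{\em Step 1: $v\mapsto X_v$ is injective on $L(G)$.}
Let $X_v=0$. After rescaling $v$, there is a smooth curve $c\colon\bO\to G$
with $c(0)=\id$ and $c'(0)=v$. Join $i,j\in I$ by an edge if $B_j$ meets the
compact set $\{c(t)^{\pm1}(x)\colon t\in\bO,\ x\in B_i\}$. This graph is
locally finite, so its components are countable. They give a partition of $M$
into $\sigma$-compact open sets $M_\lambda$, each mapped onto itself by all
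$c(t)$. By Theorem~\ref{main}\,(a) and (d), the curves
$t\mapsto c(t)|_{M_\lambda}\in\Diff(M_\lambda)$ are smooth and have derivative
zero at $0$. So $c$ factors through a smooth curve in
$\prod_\lambda\Diff(M_\lambda)$ with derivative zero at $0$. Hence $v=0$.

{\em Step 2: $G$ has an open identity neighbourhood $U$ in which every disjoint
family of non-empty open sets is countable.}
The inclusion $\prod_i\Diff(B_i)\to G$ induces a continuous linear map
$E^I\to L(G)$. Every smooth vector field on $M$ is $X_v$ for some $v$ in its
image. By Step~1, the map is surjective. The countable chain condition holds in
any product of separable spaces \cite[Cor.\,2.3.18]{Eng}, and passes to
continuous images and open subsets. So we can take for $U$ a chart domain.

{\em Step 3.} Pick points $x_i\in B_i$. For fixed $i$, the sets
$\{\gamma\in U\colon\gamma(x_i)\in B_j\}$, $j\in I$, are open and disjoint. So
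$U.x_i$ meets only countably many $B_j$. We can therefore choose pairwise
distinct indices $i_1,j_1,i_2,j_2,\ldots$ with
$U.x_{i_n}\cap B_{j_n}=\emptyset$. Let $\tau_n\in G$ interchange $B_{i_n}$ and
$B_{j_n}$ and fix all other points. Then $\tau_n\notin U$.

Put $c(t):=\tau_n$ if $|t|=|\pi|^n$ with $n\in\N$, and $c(t):=\id$ for all
other $t\in\K$. Each $B_i$ is moved by at most one $\tau_n$, and the sets
$\{|t|=|\pi|^n\}$ are open and closed. So $c^\wedge$ is smooth, and
$c\colon\K\to G$ is continuous. Thus $\tau_n=c(\pi^n)\to\id$, a contradiction.
\end{proof}

\section{Automatic smoothness of {\boldmath$p$}-adic group actions}\label{secauto}
For the rest of the article, $\K=\Q_p$ and $|p|=1/p$. Finite-dimensional smooth
$p$-adic Lie groups have compatible analytic structures \cite{ANA}, so the
classical theory \cite[Ch.\,III, \S\S7--8]{Bou} applies to them.

For a smooth map $f\colon\Z_p^m\to\Q_p^n$, let $Df$ be the restriction of
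$f^{[1]}$ to $\Z_p^m\times\Z_p^m\times\Z_p=\Z_p^{2m+1}$. Using the maximum norm
on $\Q_p^n$, define recursively
\[
\|f\|_0:=\max_x\|f(x)\|,\qquad\|f\|_{r+1}:=\max\{\|f\|_0,\|Df\|_r\}.
\]
Thus $\|f\|_r=\max_{j\leq r}\|D^jf\|_0$. These norms are ultrametric, increase
with $r$, and take values in $p^\Z\cup\{0\}$. The following lemma is proved in
Appendix~\ref{app}.
\begin{la}\label{norms}
For each $r\in\N_0$, we have:
\begin{itemize}
\item[\rm(a)] $\|\cdot\|_r$ defines the compact-open $C^r$-topology on
$C^\infty(\Z_p^m,\Q_p^n)$.
\item[\rm(b)] The sets $\{f\in E\colon\|f\|_r\leq\varepsilon\}$ are closed in
$E$ for the topology of pointwise convergence.
\item[\rm(c)] $\|f\circ\eta\|_r\leq\|f\|_r$ for smooth
$f\colon\Z_p^m\to\Q_p^n$ and $\eta\colon\Z_p^\ell\to\Q_p^m$ with
$\|\eta\|_r\leq1$. Also, $\|\id\|_r=1$.
\item[\rm(d)] $\|f\circ(\id+g)-f\|_r\leq\|f\|_{r+1}\|g\|_r$ for $f,g\in E$ with
$\|g\|_r\leq1$.
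\end{itemize}
\end{la}

\begin{prop}\label{onepar}
Every continuous homomorphism $c\colon\Z_p\to\Diff(B)$ is smooth.
\end{prop}
\begin{proof}
Define $T\colon E\to E$ by $Tf:=f\circ c(1)$, and put
\[
\Delta_m:=T^{p^m}-1,\qquad g_m:=\Delta_m\id=c(p^m)-\id.
\]
For each $r$, choose $m_r$ such that $\|c(t)-\id\|_{r+1}\leq1/p$ for all
$t\in p^{m_r}\Z_p$. With respect to $\|\cdot\|_r$, the operator $T$ is bounded,
by Lemma~\ref{norms}\,(a) and {\bf\ref{facts}}\,(b), and $T^{p^{m_r}}$ has norm
at most $1$, by Lemma~\ref{norms}\,(c). So the norms of the powers of $T$ have
a common bound $K_r$. By the ultrametric inequality, $K_r$ bounds the norm of
every element of the ring $\Z[T]$. For $m\geq m_r$, Lemma~\ref{norms}\,(c) and
(d) give
\begin{equation}\label{delta}
\|\Delta_mf\|_r\leq\|f\|_r\qquad\text{and}\qquad
\|\Delta_mf\|_r\leq\|g_m\|_r\,\|f\|_{r+1}.
\end{equation}

From $1+\Delta_{m+1}=(1+\Delta_m)^p$ we obtain
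\[
g_{m+1}=p\,g_m+\sum_{j=2}^p\binom pj\Delta_m^{j-1}g_m.
\]
For $m\geq m_r$, each term of the sum has norm at most
$\|g_m\|_r\|g_m\|_{r+1}\leq p^{-1}\|g_m\|_r$, by (\ref{delta}). Hence
$\|g_{m+1}\|_r\leq p^{-1}\|g_m\|_r$, and $\|g_m\|_r=O(p^{-m})$ for every $r$.
Applying the second inequality of (\ref{delta}) $k$ times, we find that for
fixed $r$ and $k\geq1$, and all large $m$,
\begin{equation}\label{power}
\|\Delta_m^k\id\|_r\;\leq\;\|g_m\|_r\cdots\|g_m\|_{r+k-1}\;=\;O(p^{-mk}).
\end{equation}

The Mahler coefficients of $c$ are
$a_n:=\sum_{j=0}^n(-1)^{n-j}\binom nj c(j)=(T-1)^n\id$. In $\Z[T]$ we have
$(T-1)^{p^m}\equiv\Delta_m$ modulo $p$. Raising this to the power $p^m$ shows
that
\[
(T-1)^n\;\in\;\Z[T]\,\Delta_m^k+p^{\,p^m-k}\,\Z[T]
\qquad\text{if $n\geq p^{2m}$ and $p^m\geq k$.}
\]
For large $n$, take $m$ with $p^{2m}\leq n<p^{2m+2}$. By (\ref{power}),
\[
\|a_n\|_r\;\leq\;K_r\max\{\|\Delta_m^k\id\|_r,\;p^{\,k-p^m}\}\;=\;O(n^{-k/2}).
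\]
As $r$ and $k$ are arbitrary, $n^k|\lambda(a_n)|\to0$ for all $k$ and every
continuous linear functional $\lambda$ on $E$.

A continuous function $\Z_p\to\Q_p$ with Mahler coefficients $b_n$ is $C^k$ if
$n^k|b_n|\to0$ (\cite[Thm.\,54.1]{Sch}; the notions of $C^k$-map agree by
\cite[Prop.\,6.9]{BGN}). So each $\lambda\circ c$ is smooth. A curve with this
property in a complete locally convex space over a local field is smooth
\cite[Thm.\,D.1]{Glo}.
\end{proof}

\begin{thm}[Automatic smoothness]\label{auto}
Let $H$ be a finite-dimensional $p$-adic Lie group and $M$ a finite-dimensional
$\Q_p$-manifold, not necessarily paracompact. If $\alpha\colon H\times M\to M$
is a continuous action and each $\alpha(h,\cdot)$ is smooth, then $\alpha$ is
smooth.
\end{thm}
\begin{proof}
If $\dim M=0$, then $\alpha$ is locally constant. Otherwise, take a ball in $M$
and identify it with $B$. Since $B$ is compact and open, some compact open
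subgroup $H_0\sub H$ preserves it. We obtain a homomorphism
$\rho\colon H_0\to\Diff(B)\sub E$, which is continuous for the topology of
pointwise convergence.

The classical Baire argument shows that $\rho$ is continuous. Namely, the sets
$V_r:=\{f\colon\|f\|_r\leq p^{-r}\}$ form a basis of $0$-neighbourhoods in $E$.
Each has countably many cosets, whose preimages under $\rho$ are closed by
Lemma~\ref{norms}\,(b). The union $O_r$ of the interiors of these preimages is
therefore open and dense in $H_0$. The set $\bigcap_rO_r$ is non-empty, and
$\rho$ is continuous at its points. Being a homomorphism of topological groups,
$\rho$ is continuous.

Using an exponential map of $H_0$, choose analytic homomorphisms
$c_1,\ldots,c_n\colon\Z_p\to H_0$ whose derivatives at $0$ form a basis of
$L(H)$. Then $(t_1,\ldots,t_n)\mapsto c_1(t_1)\cdots c_n(t_n)$ is a local
diffeomorphism at $0$. Its composition with $\rho$ is the product of the maps
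$\rho(c_i(t_i))$, which are smooth by Proposition~\ref{onepar}. So $\rho$ is
smooth near $1$, and $\alpha$ is smooth near $\{1\}\times B$. The ball was
arbitrary, and $\alpha(h_0h,x)=\alpha(h_0,\alpha(h,x))$. Thus $\alpha$ is
smooth everywhere.
\end{proof}

\begin{cor}\label{homs}
Every continuous homomorphism $\rho$ from a finite-dimensional $p$-adic Lie
group to $\Diff(M)$ $($for $\sigma$-compact $M)$, or to $\Diff(M)_\bx$ $($for
paracompact $M)$, is smooth.
\end{cor}
\begin{proof}
The associated action is continuous, hence smooth. This settles the first case,
by Corollary~\ref{actions}. In the second case, $\rho$ maps a compact open
subgroup $H_0$ into the domain of the chart in {\bf\ref{facts}}\,(f). A compact
subset of a direct sum with the box topology is bounded, and so lies in a
finite partial sum. Thus $\rho(H_0)$ lies in a finite product of groups
$\Diff(B_i)$. The components of $\rho|_{H_0}$ are smooth by
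{\bf\ref{facts}}\,(d).
\end{proof}

The next corollary is a $p$-adic analogue of Filipkiewicz's theorem \cite{Fil}.
As there, automatic smoothness upgrades a homeomorphism to a diffeomorphism.
\begin{cor}\label{rigid}
Let $M$ and $N$ be $\Q_p$-manifolds of finite, positive dimension. Every
isomorphism of abstract groups $\Theta\colon\Diff(M)\to\Diff(N)$ is conjugation
by a smooth diffeomorphism $M\to N$. Hence it is an isomorphism for the
canonical and for the box Lie group structures, whenever these are defined.
\end{cor}
\begin{proof}
We use Rubin's theorem \cite{Rub}. Let a group act faithfully by homeomorphisms
on two locally compact spaces without isolated points. Suppose that, in both
spaces, for each open $U$ and $x\in U$, the orbit of $x$ under the pointwise
stabilizer of the complement of $U$ is dense in a neighbourhood of $x$. Then
there is an equivariant homeomorphism between the spaces.

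Translations of small balls, extended by the identity, verify the hypothesis
here. So $\Theta(\gamma)=h\circ\gamma\circ h^{-1}$ for a homeomorphism
$h\colon M\to N$. Identify a ball in $M$ with $\Z_p^d$, and let $\tau_t$ be
translation by $t\in\Z_p^d$, extended by the identity. The maps
$\Theta(\tau_t)=h\circ\tau_t\circ h^{-1}$ define a continuous action of
$\Z_p^d$ on $N$ by diffeomorphisms. It is smooth by Theorem~\ref{auto}. Hence
$h(t)=\Theta(\tau_t)(h(0))$ is smooth in $t$. The same argument applies to
$h^{-1}$.
\end{proof}

\begin{rem}
Theorem~\ref{auto} fails over every local field other than the fields $\Q_p$.
Let $\bO$ act on itself by $(t,x)\mapsto x+a(t)$, where $a\colon\bO\to\bO$ is
continuous and additive but not differentiable at $0$. In characteristic $0$,
any $\Z_p$-linear map that is not $\bO$-linear will do. For
$\bO={\mathbb F}_q[[X]]$, take $\sum b_nX^n\mapsto\sum b_{2n}X^n$.
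\end{rem}

\section{Compact subgroups}\label{seccpt}
For a ball $B\sub M$, extension by the identity is a continuous injective
homomorphism from $\Diff(B)$ to $\Diff(M)_\bx$, and to $\Diff(M)$. The
following proposition therefore completes the proof of Theorem~C.
\begin{prop}\label{cptsub}
For each $d\geq1$, the group $\Diff(\Z_p^d)$ has a compact subgroup which is
topologically generated by two elements and has closed subgroups isomorphic to
$\Z_p^\ell$ for all $\ell\in\N$. This subgroup is not a $p$-adic Lie group.
\end{prop}
\begin{proof}
Put $w:=(1,0,\ldots,0)$ and $x_n:=p^nw$. The metric balls $D_n:=x_n+p^{n+1}B$,
$n\in\N$, are disjoint. Given $k_n>n$, let $\Gamma_n\sub\Diff(B)$ be the
compact group of all maps that fix $B\setminus D_n$ pointwise and are given on
$D_n$ by
\[
x\mapsto x_n+u(x-x_n)+sw,\qquad u\in1+p^{k_n}\Z_p,\quad s\in p^{k_n}\Z_p.
\]
For such a map $g$, the difference $g-\id$ is a linear combination of two fixed
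elements of $E$, with coefficients $u-1$ and $s$. So we can choose
$k_1<k_2<\cdots$ such that $\|g-\id\|_n\leq p^{-n}$ for all $g\in\Gamma_n$.

The series $\id+\sum_n(g_n-\id)$ then converges in $E$, uniformly for $(g_n)$
in the compact group $\Gamma:=\prod_n\Gamma_n$. Its sum equals $g_n$ on $D_n$
and the identity off $\bigcup_nD_n$. We thus have a continuous injective map
$\Gamma\to C^\infty(B,B)$ preserving products and the identity. It identifies
$\Gamma$ with a compact subgroup of $\Diff(B)$.

Put $u_n:=1+p^{k_n}$. Let $a,b\in\Gamma$ have as $n$th components the maps with
$(u,s)=(u_n,0)$ and $(u,s)=(1,p^{k_n})$, respectively. Let $\Lambda$ be the
closed subgroup they generate. On $D_n$, the element $a^jba^{-j}$ is
translation by $u_n^jp^{k_n}w$. Since the $u_n$ are distinct, the sequences
$(u_n^jp^{k_n})_{n\in\N}$, $0\leq j<\ell$, are linearly independent over $\Q_p$
(Vandermonde). So the elements $a^jba^{-j}$, $0\leq j<\ell$, topologically
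generate a copy of $\Z_p^\ell$ in $\Lambda$.

A compact $p$-adic Lie group is finite-dimensional, by Riesz's theorem. Its
closed subgroups are Lie subgroups of no larger dimension
\cite[Ch.\,III, \S8, no.\,2]{Bou}. Hence $\Lambda$ is not such a group.
\end{proof}

\appendix
\section{Proof of Lemma \ref{norms}}\label{app}
Write $P:=\Z_p^m$.

(a) The norm is continuous for the $C^r$-topology, because $D^jf$ is the
restriction of $f^{[j]}$ to a compact set. For the converse we use induction on
$r$, for all $m$ at once. The case $r=0$ is clear. Let $\|f_k\|_{r+1}\to0$. By
induction, $f_k\to0$ and $Df_k\to0$ in the $C^r$-topology. We must show that
$f_k^{[1]}\to0$ in $C^r(P^{[1]},\Q_p^n)$. By {\bf\ref{facts}}\,(b), this can be
checked on an open cover. The set $P^{[1]}$ is covered by its subset
$\{t\neq0\}$ and the sets $P\times p^{-s}P\times p^s\Z_p$, $s\in\N$. On these
sets we have, respectively,
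\[
f^{[1]}(x,y,t)=t^{-1}(f(x+ty)-f(x))\quad\text{and}\quad
f^{[1]}(x,y,t)=p^{-s}Df(x,p^sy,p^{-s}t).
\]
The right-hand sides arise from $f$ and $Df$ by pullbacks and multiplication
operators, which are continuous by {\bf\ref{facts}}\,(b).

(b) We construct an open dense subset $S_j$ of the domain of $D^jf$ at each
point of which $D^jf$ is a finite linear combination of values of $f$, with
points and coefficients independent of $f$. Take $S_0:=B$, and let $S_{j+1}$
consist of those $(x,y,t)$ with $t\neq0$, $x\in S_j$ and $x+ty\in S_j$. This
set is open and dense, because $(x,y,t)\mapsto x$ and $(x,y,t)\mapsto x+ty$ are
continuous open maps. By density, $\|f\|_r\leq\varepsilon$ holds if and only if
$\|D^jf(\xi)\|\leq\varepsilon$ for all $j\leq r$ and $\xi\in S_j$. These
conditions are closed under pointwise convergence.

(c) If $A$ is an affine map with coefficients in $\Z_p$, then so is $DA$. Hence
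$\|A\|_r\leq1$ for all $r$, and $\|\id\|_r=1$. We prove the inequality by
induction on $r$, in all dimensions; it is clear for $r=0$. Let
$\|\eta\|_{r+1}\leq1$. The Chain Rule gives
\[
D(f\circ\eta)=Df\circ\hat\eta,\qquad\text{where}\quad
\hat\eta(x,y,t):=(\eta(x),D\eta(x,y,t),t).
\]
Each of the three components of $\hat\eta$ has $\|\cdot\|_r$-norm at most $1$.
For the first, this follows from the inductive hypothesis, applied to $\eta$
composed with a coordinate projection. So
$\|D(f\circ\eta)\|_r\leq\|Df\|_r$ by induction, and thus
$\|f\circ\eta\|_{r+1}\leq\|f\|_{r+1}$.

(d) We may assume that $g\neq0$. Write $g=tu$ with $t\in\Z_p$, $|t|=\|g\|_r$
and $\|u\|_r=1$. Then
\[
f(x+g(x))-f(x)=t\,Df(x,u(x),t).
\]
The map $x\mapsto(x,u(x),t)$ has $\|\cdot\|_r$-norm at most $1$. By (c), the
right-hand side has $\|\cdot\|_r$-norm at most
$|t|\,\|Df\|_r\leq\|g\|_r\|f\|_{r+1}$.\Punkt

\end{document}
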